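\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{C}P}
\def\CPb{\overline{\mathbb{C}P}{}^{2}}
\def\pf{\noindent{\bf Proof:}\par}

\begin{document}

\title{Knotted Lagrangian Klein bottles in rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}

Given integers $n\geq 10$ and $N\geq 1$, we construct a symplectic form on the $n$-fold blow-up of the
complex projective plane together with $N$ embedded Lagrangian Klein bottles in one homology class modulo two.
Any two of them are related by a homeomorphism of the ambient manifold, and no two by a diffeomorphism.
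They lie near spheres of square $-4$ and are distinguished by the genera of the surfaces in their complements.

\medskip
\noindent{\small Keywords: Lagrangian knots, Klein bottles, rational surfaces. AMS Classification: 53D12, 57K43.}

\section*{Introduction}

Let $(X,\omega)$ be a rational symplectic four-manifold, that is $S^2\times S^2$ or one of the manifolds
$X_n=\CP^2\# n\CPb$ equipped with a symplectic form. Let $K,K'\subset X$ be two embedded Lagrangian Klein bottles
with the same class in $H_2(X;\Z/2\Z)$. The problem of Lagrangian knots \cite{EP} asks whether $K$ and $K'$ have to be
isotopic. Let us call them smoothly (resp. topologically) \emph{equivalent} if some diffeomorphism
(resp. homeomorphism) of $X$ maps $K$ to $K'$. Smooth equivalence is weaker than smooth, Lagrangian or
Hamiltonian isotopy, and weaker than equivalence under a symplectomorphism. We prove that even this can fail
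(see Theorem \ref{theomain} and Corollary \ref{corblow}).

\begin{theo}\label{theo0}
For every $n\geq 10$ and $N\geq 1$, there is a symplectic form on $X_n$ with $N$ embedded Lagrangian Klein bottles
which represent the same non-zero class in $H_2(X_n;\Z/2\Z)$, are pairwise topologically equivalent and
are pairwise smoothly inequivalent.
\end{theo}

This contrasts with the behaviour of spheres. Homologous Lagrangian spheres in a rational four-manifold are
related by a symplectomorphism, see \cite{Hind}, \cite{LiWu}, \cite{BLW}. The last of these papers also contains
knotting and unknotting results for Lagrangian projective planes. All Lagrangian tori in $\CP^2$, and all those in the
monotone $S^2\times S^2$, are Lagrangian isotopic \cite{DGI}. The knotted Lagrangian tori of S.~Vidussi \cite{Vid} and of
R.~Fintushel and R.~Stern \cite{FStori} lie in non-rational manifolds. For Klein bottles, V.~Shevchishin \cite{Shev},
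S.~Nemirovski \cite{Nem}, J.~Evans \cite{Evans} and N.~Adaloglou and J.~Evans \cite{AE} have studied which homology classes
occur. Nearby Lagrangians in the cotangent bundle are treated in \cite{GWY}, and the geography of Luttinger surgery along
Klein bottles in \cite{DHN}. We know of no published example of homologous Lagrangian Klein bottles in a
rational four-manifold which are not smoothly isotopic. Our method says nothing about $S^2\times S^2$ or about $X_n$ for $n\leq 9$,
and it yields only finitely many knots for each symplectic form, see Remark \ref{remlimits}.

Theorem \ref{theo0} follows from a general construction. To every smooth oriented sphere $Z$ of square $-4$ in an oriented
four-manifold $W$ we attach a Klein bottle $K(Z)$ in a tubular neighborhood of $Z$. It has the following properties
(see Propositions \ref{propLag} and \ref{propgenus}), where homology and cohomology are identified by Poincar\'e duality.

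\begin{theo}\label{theo0bis}
Let $Z$ be a symplectic sphere of square $-4$ and area $A$ in a closed connected symplectic four-manifold $(W,\omega)$.

1) For every $b\in\,]A/4,A/2[$, the surface $K(Z)$ is Lagrangian for some symplectic form in the class $[\omega]+b[Z]$.

2) If $b_2^+(W)=1$, every closed connected oriented surface $C\subset W\setminus K(Z)$ of genus $g$ with $C^2\geq 0$ and
$[\omega]\cdot C>0$ satisfies
$$2g-2\geq C^2-c_1(W)\cdot C+\max(0,Z\cdot C).$$
\end{theo}

Thus $K(Z)$ represents only the reduction of $[Z]$ modulo two, but its complement detects the integral class.
We apply this to the blown-up nodal fibers of rational elliptic surfaces with one multiple fiber.

Several ingredients are due to others. The symplectic forms in the first part are those of T.-J.~Li and M.~Usher \cite{LiUsher},
and our model Klein bottle is the visible one of \cite{Evans}. The second part uses the surgery of \cite{Nem},
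which was shown in \cite{AE} to turn $S^2\times S^2$ into $X_1$. We give an explicit form of it.
In our examples the surgery produces blown-up Dolgachev surfaces, compare \cite{Gompf}, \cite{FSblow}.
The idea of detecting knotted non-orientable surfaces through Dolgachev surfaces goes back to
S.~Finashin, M.~Kreck and O.~Viro \cite{FKV}.

In \S\ref{sect1} we recall the results we need, define $K(Z)$ and prove Theorem \ref{theo0bis}.
The examples are built and distinguished in \S\ref{sect2}.

\section{Klein bottles near spheres of square $-4$}\label{sect1}

\subsection{Sums along spheres and classical results}\label{subsecsum}

Let $D$ be the oriented disc bundle of Euler number $-4$ over the oriented two-sphere. If $Z$ is a smooth oriented sphere of
square $-4$ in a closed oriented four-manifold $W$, we identify a tubular neighborhood of $Z$ with $D$, respecting the
orientations of the base and of the total space. This identification is unique up to isotopy, because
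$\mathrm{Diff}^+(S^2)$ is connected and every map $S^2\to SO(2)$ is null-homotopic.
We denote by $W^\circ$ the complement of the interior of this neighborhood.

Define $M^\circ$ in the same way for an oriented sphere $\Sigma$ of square $+4$ in a closed oriented four-manifold $M$.
The boundaries of $W^\circ$ and $M^\circ$ are circle bundles with opposite Euler numbers. Gluing them gives the sum
$W\#_Z M=W^\circ\cup M^\circ$. The gluing hypersurface is a rational homology sphere, so there are orthogonal decompositions
\begin{equation}\label{eqsplit}
\begin{aligned}
H_2(W;\R)&=H_2(W^\circ;\R)\oplus\R Z,\\
H_2(W\#_Z M;\R)&=H_2(W^\circ;\R)\oplus H_2(M^\circ;\R).
\end{aligned}
\end{equation}
In particular, the intersection form of $H_2(W^\circ;\R)=Z^\perp$ is non-degenerate.

\begin{theo}[\cite{Gompf}, \cite{MW}]\label{theosum}
Assume that $W$ and $M$ are symplectic and that $Z$ and $\Sigma$ are symplectic spheres of the same area.
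Then $W\#_Z M$ has a symplectic form for which the two sides of the gluing hypersurface are symplectomorphic to
$W\setminus Z$ and $M\setminus\Sigma$. $\square$
\end{theo}

\begin{theo}[\cite{LiLiu}, Theorem E]\label{theoadj}
Let $(W,\omega)$ be a closed connected symplectic four-manifold with $b_2^+=1$. Every smooth closed connected oriented surface $C\subset W$
of genus $g$ with $C^2\geq 0$ and $[\omega]\cdot C>0$ satisfies $2g-2\geq C^2-c_1(W)\cdot C$. $\square$
\end{theo}

Let $H,E_1,\dots,E_n$ be the standard basis of $H_2(X_n;\Z)$.

\begin{theo}[\cite{LiLiu}, \cite{McD}, see also \cite{KK}]\label{theounique}
Two cohomologous symplectic forms on $X_n$ with first Chern class $3H-E_1-\dots-E_n$ are related by a diffeomorphism
which acts trivially on homology. $\square$
\end{theo}

The next statement combines Freedman's realization of isometries, the uniqueness of normal bundles \cite[\S 9.3]{FQ}
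and the classification of surfaces with simply connected complement \cite{Boyer}, \cite{Sun}.

\begin{theo}\label{theotop}
Let $Z,Z'$ be smooth oriented spheres with simply connected complements in a smooth closed simply connected
four-manifold $W$. If an isometry of $H_2(W;\Z)$ maps $[Z]$ to $[Z']$, then there is an orientation preserving homeomorphism of $W$
which maps $Z$ to $Z'$, preserves their orientations, and restricts to an isomorphism of disc bundles between tubular neighborhoods. $\square$
\end{theo}

Recall finally that when $b_2^+=1$, the non-zero classes of non-negative square form two connected components.
Two classes in the same component have non-negative product, and this product vanishes only if they are
proportional and of square zero.

\subsection{The model Klein bottle}\label{subsecmodel}

Let $M_0=\CP^1\times\CP^1$, with coordinates $(z,y)$. Set $B=[\CP^1\times pt]$, $F=[pt\times\CP^1]$ and
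$$\Sigma_0=\{z=y^2\},\qquad K_0=\{\,|z|=1,\ y^2/z\in[-\infty,0]\,\}.$$
The curve $\Sigma_0$ is a sphere of class $2B+F$ and square $4$. The surface $K_0$ is disjoint from it.
Over a point $z$ of the unit circle, $K_0$ consists of the circle $i\sqrt z\,\R\cup\{\infty\}$.
The orientation of this circle is reversed when $z$ makes one turn, so $K_0$ is a Klein bottle.

The projection $(z,y)\mapsto y$ is a sphere bundle with fiber class $B$, and $\Sigma_0$ is a section of it.
Hence $M_0^\circ$ is a disc bundle. Its zero section $\sigma$ is a smooth section disjoint from $\Sigma_0$, so that
$$[\sigma]=[\Sigma_0]-4B=F-2B,\qquad \sigma^2=-4,\qquad c_1(M_0)\cdot\sigma=-2.$$
We take the neighborhood of $\Sigma_0$ to be disjoint from $K_0$ and fix an isomorphism of disc bundles $M_0^\circ\cong D$.
For every $(W,Z)$ as in \S\ref{subsecsum}, this gives a diffeomorphism
\begin{equation}\label{eqtrivial}
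W\#_Z M_0\cong W
\end{equation}
which is the identity on $W^\circ$ and maps $\sigma$ to $Z$.

\begin{defi}\label{defK}
We denote by $K(Z)\subset W$ the image of $K_0$ under (\ref{eqtrivial}).
\end{defi}

This Klein bottle is well defined up to smooth isotopy and can be placed in any neighborhood of $Z$.
Over $y\neq 0,\infty$, the surface $K_0$ is the graph $z=-y^2/|y|^2$. It thus meets a general fiber of $D$
transversally at one point, and
\begin{equation}\label{eqmod2}
[K(Z)]=[Z]\in H_2(W;\Z/2\Z).
\end{equation}

\begin{lemma}\label{lemmaLag}
Let $0<a<2b$. Equip $M_0$ with the product of round forms for which $B$ has area $b$ and $F$ has area $a$.
Then $K_0$ is isotopic in $M_0\setminus\Sigma_0$ to a Lagrangian surface.
\end{lemma}

\pf
Set $m(w)=|w|^2/(1+|w|^2)$. Up to sign, the function $h=2b\,m(z)+a\,m(y)$ is a Hamiltonian of the circle action
$(z,y)\mapsto(e^{4\pi it}z,e^{2\pi it}y)$. The equation $h=b+a/2$ reads
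$$m(z)=\frac12+\frac{a}{2b}\Big(\frac12-m(y)\Big).$$
Since $a<2b$, the right hand side lies in $]0,1[$ for every $y\in\CP^1$. This level set is therefore
$\{|z|=\rho(y)\}$ for a smooth positive rotation invariant function $\rho$ on $\CP^1$.

For $s\in[0,1]$, let $K^s$ be the image of $K_0$ under $(z,y)\mapsto(\rho(y)^s z,y)$.
On $K^s$ we have $z\neq0,\infty$ and $y^2/z\in[-\infty,0]$, so $K^s$ avoids $\Sigma_0$.
The surface $K^1$ lies in a level set of $h$, and the Hamiltonian vector field of $h$ is tangent to it and does not vanish on it.
Hence $K^1$ is Lagrangian. $\square$\\

The complement of $K_0$ has a second compactification. Let $M_1$ be the ruled surface obtained from the charts
$\{(z,y)\,|\,z\neq\infty\}$ and $\{(z,y')\,|\,z\neq0\}$ of $\CP^1\times\CP^1$ by the gluing $y'=z/y$.
The equations $y^2=z$ and $y'^2=z$ agree on the overlap and define a smooth curve $\Sigma_1\subset M_1$.

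\begin{lemma}\label{lemmasurgery}
1) There is an orientation preserving open embedding $\Phi:M_0\setminus K_0\to M_1$ which restricts to an orientation preserving
diffeomorphism from $\Sigma_0$ to $\Sigma_1$.

2) The pair $(M_1,\Sigma_1)$ is the blow-up of $(\CP^2,Q)$, where $Q$ is a smooth conic, at a point outside $Q$.
\end{lemma}

\pf
For $z\in\C^*$, use the fiber coordinate $v=(y-\sqrt z)/(y+\sqrt z)$. Changing the square root replaces $v$ by $1/v$.
In this coordinate, $\Sigma_0=\{v=0,\infty\}$ and $K_0=\{|z|=|v|=1\}$, and the involution $y\mapsto z/y$ is $v\mapsto-v$.
Set
$$\tau=\log|z|,\qquad \nu=\frac{1-|v|^2}{1+|v|^2}\in[-1,1].$$
Choose a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $]-\infty,\frac14]$ and to $1$ on $[\frac12,+\infty[$.
For $\nu\neq0$, define
$$\Phi(z,v)=(z,e^{i\theta}v),\qquad \theta=\pi\,\mathrm{sign}(\nu)\,\chi(\tau/\nu^2).$$
Replacing $v$ by $1/v$ changes the signs of $\nu$ and $\theta$, so $\Phi$ does not depend on the square root.
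Near a point where $\nu=0$ and $\tau<0$, the map $\Phi$ is the identity. Near a point where $\nu=0$ and $\tau>0$, it is $v\mapsto-v$.
It thus extends smoothly to $(\C^*\times\CP^1)\setminus K_0$. It preserves $z$ and $|v|$, so it is a diffeomorphism of this open set,
whose inverse is given by $-\theta$.

We regard $\Phi$ as taking values in the first chart of $M_1$. For $\tau<0$ it is the identity, so it extends over $z=0$.
For $\tau\geq\frac12$ it is $y\mapsto z/y$, which reads $y'=y$ in the second chart, so it extends over $z=\infty$.
It fixes the points $v=0,\infty$. This proves the first part, and shows that $\Sigma_1^2=4$.

The equations $y=\infty$ and $y'=0$ define a section $e$ of $M_1$ which is disjoint from $\Sigma_1$.
Its normal coordinates $1/y$ and $y'$ satisfy $1/y=y'/z$. The section $y'=1$ of its normal bundle therefore has one simple pole and no zero,
so $e^2=-1$. Contracting $e$ gives $\CP^2$, and maps $\Sigma_1$ to a smooth curve of square $4$, which is a conic. $\square$

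\subsection{Lagrangian representatives and the genus bound}

In this paragraph, $Z$ is a symplectic sphere of square $-4$ and area $A$ in a closed connected symplectic four-manifold $(W,\omega)$.
The adjunction formula gives $c_1(W)\cdot Z=-2$.

\begin{prop}\label{propLag}
For every $b\in\,]A/4,A/2[$, there is a symplectic form $\omega'$ on $W$ for which $K(Z)$ is Lagrangian and such that
$[\omega']=[\omega]+b[Z]$ and $c_1(\omega')=c_1(\omega)$ in $H^2(W;\R)$.
\end{prop}

\pf
Set $a=A-2b$, so that $0<a<2b$. For the form of Lemma \ref{lemmaLag}, the complex curve $\Sigma_0$ has area $2b+a=A$.
Theorem \ref{theosum} and (\ref{eqtrivial}) provide a symplectic form $\omega'$ on $W$.
By Lemma \ref{lemmaLag}, a surface isotopic to $K(Z)$ is Lagrangian for $\omega'$.
After pulling back by an ambient isotopy, $K(Z)$ itself is Lagrangian.

On $H_2(W^\circ;\R)=Z^\perp$, the classes $[\omega']$ and $c_1(\omega')$ agree with $[\omega]$ and $c_1(\omega)$.
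On $Z$ they take the values they have on $\sigma\subset M_0$, namely $a-2b=A-4b$ and $-2$.
The result follows from (\ref{eqsplit}). $\square$

\begin{prop}\label{propgenus}
Assume that $b_2^+(W)=1$. Let $C\subset W\setminus K(Z)$ be a smooth closed connected oriented surface of genus $g$ with $C^2\geq0$ and
$[\omega]\cdot C>0$. Then
$$2g-2\geq C^2-c_1(W)\cdot C+\max(0,Z\cdot C).$$
\end{prop}

\pf
Write $[C]=c_0+sZ$ with $c_0\in Z^\perp$, so that $Z\cdot C=-4s$. Let $w_0$ be the orthogonal projection of $[\omega]$ to $Z^\perp$.
The segment joining a non-zero class of non-negative square to its projection consists of non-zero classes of non-negative square.
The classes $c_0$ and $w_0$ thus lie in the same component as $[\omega]$. Since $w_0^2>0$, we get $w_0\cdot c_0>0$.

Scale the Fubini--Study form so that $Q$ has area $A$, and let $Y=W\#_Z\CP^2$ be the symplectic sum along $Z$ and $Q$.
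The complement of $Q$ retracts onto a real projective plane, so $H_2(Y;\R)=Z^\perp$ by (\ref{eqsplit}), and $b_2^+(Y)=1$.
By Theorem \ref{theosum}, the symplectic class of $Y$ is $w_0$ and
$$c_1(Y)\cdot c_0=c_1(W)\cdot c_0=c_1(W)\cdot C+2s=c_1(W)\cdot C-\tfrac12\,Z\cdot C.$$

By the second part of Lemma \ref{lemmasurgery}, the manifold $W_1=W\#_Z M_1$ is the blow-up of $Y$ at one point.
Let $e$ be the exceptional class. For all small $\eta>0$, the manifold $W_1$ has a symplectic form of class $w_0-\eta e$ and first Chern class $c_1(Y)-e$.

By the first part of Lemma \ref{lemmasurgery}, there is an orientation preserving open embedding $j:W\setminus K(Z)\to W_1$
which is the identity on $W^\circ$. The surfaces $C$ and $j(C)$ have the same intersection numbers with the cycles of $W^\circ$.
Hence $[j(C)]=c_0+s'e$ for some $s'\in\R$. They also have the same square, so $s'^2=4s^2$. This means that
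$$|e\cdot j(C)|=\tfrac12\,|Z\cdot C|.$$

Complex conjugation on the summand $\CPb$ yields an orientation preserving diffeomorphism of $W_1=Y\#\CPb$ which reverses $e$ and acts
trivially on $H_2(Y;\R)$. Composing $j$ with it if necessary, we may assume that $e\cdot j(C)\geq0$.
For $\eta$ small enough, $(w_0-\eta e)\cdot j(C)>0$. Theorem \ref{theoadj} applied in $W_1$ then gives
\begin{align*}
2g-2&\geq C^2-c_1(Y)\cdot c_0+e\cdot j(C)\\
&=C^2-c_1(W)\cdot C+\tfrac12\,Z\cdot C+\tfrac12\,|Z\cdot C|,
\end{align*}
which is the required inequality. $\square$

\section{Knotted Lagrangian Klein bottles}\label{sect2}

\subsection{The examples}

We now work in $X=X_{10}$. Set
$$f=3H-E_1-\dots-E_9,\qquad E=E_{10},\qquad c_1=f-E.$$
The class $f$ is primitive, and $f^2=f\cdot E=0$. We view $H_2(X_9;\R)$ as the orthogonal complement of $E$.

\begin{theo}\label{theomain}
Let $u\in H_2(X_9;\R)$ be such that $u\cdot f=1$ and let $\delta>1$. For every large enough $k\in\R$, there is a symplectic
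form $\omega$ on $X$ with $[\omega]=u+kf-\delta E$ and $c_1(\omega)=c_1$ which has the following property.
For every odd integer $q$ with $\delta<q<2\delta$, the manifold $(X,\omega)$ contains a Lagrangian Klein bottle $K_q$, and:

1) all the $K_q$ represent the reduction of $f$ modulo two;

2) they are pairwise topologically equivalent;

3) they are pairwise smoothly inequivalent.
\end{theo}

For $\delta=2N$ there are exactly $N$ admissible values of $q$, which gives Theorem \ref{theo0} for $n=10$.
If there is no admissible $q$, the theorem only asserts that the class is symplectic. This follows from Lemma \ref{lemmaKahler} below,
applied with any odd $q>2\delta$ and $\epsilon=\delta$. Theorem \ref{theomain} is proved in \S\ref{subsecproof}, together with the following consequence.

\begin{cor}\label{corblow}
Let $n>10$. Blow up $(X,\omega)$ along $n-10$ small disjoint balls which avoid the surfaces $K_q$.
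Then the three properties of Theorem \ref{theomain} still hold in $X_n$.
\end{cor}

\begin{rem}\label{remlimits}
1) The forms of Theorem \ref{theomain} satisfy $c_1\cdot[\omega]=1-\delta<0$. When $c_1\cdot[\omega]>0$, which is always the case on
$S^2\times S^2$ and on $X_n$ for $n\leq9$, Luttinger surgery along a Lagrangian Klein bottle returns a rational
manifold, see \cite{Nem}, \cite{AE}. We do not know whether knotted Lagrangian Klein bottles exist there.

2) We do not know whether a single symplectic form on a rational manifold can carry infinitely many smooth types of
Lagrangian Klein bottles.
\end{rem}

\subsection{Spheres of square $-4$ in blown-up Halphen surfaces}

We use standard facts on elliptic surfaces, see \cite{BHPV}, \cite{FM}.
Let $S\to\CP^1$ be the rational elliptic surface defined by a general pencil of plane cubics. It has twelve singular fibers,
all nodal and irreducible, and we may assume that one of them lies over $0$.

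Let $q\geq1$ be odd. Let $S_q\to\CP^1$ be obtained from $S$ by a logarithmic transformation of multiplicity $q$ along a smooth fiber.
We denote by $T_q$ the reduced multiple fiber, which is a smooth torus. For $q=1$, we take $S_1=S$ and let $T_1$ be any smooth fiber.
The surface $S_q$ has Euler characteristic $12$ and $b_1=0$. By the canonical bundle formula, $T_q$ is anticanonical.
All plurigenera thus vanish, and $S_q$ is a projective rational surface with $b_2=10$.
It is a deformation of a nine point blow-up of the plane. We may therefore identify it with $X_9$, as a smooth oriented manifold,
in such a way that $[T_q]=c_1(S_q)=f$. Its general fiber has class $qf$.

Let $W_q$ be the blow-up of $S_q$ at the node of the fiber over $0$, and let $Z_q$ be the strict transform of this fiber.
We identify $W_q$ with $X$ so that the exceptional curve has class $E$, and we denote this curve by $E$ as well.
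Then $c_1(W_q)=c_1$, the fiber of $W_q$ over $0$ is $Z_q+2E$, and $Z_q$ is a smooth rational curve with
\begin{equation}\label{eqZ}
[Z_q]=qf-2E,\qquad Z_q^2=-4,\qquad -c_1+\tfrac12[Z_q]=\tfrac{q-2}{2}\,f.
\end{equation}

\begin{lemma}\label{lemmaKahler}
Let $u\in H_2(X_9;\R)$ be such that $u\cdot f=1$ and let $0<\epsilon<q/2$. For every large enough $l$, the class $u+lf-\epsilon E$
is a K\"ahler class of $W_q$. It gives $Z_q$ the area $q-2\epsilon$.
\end{lemma}

\pf
Every irreducible component of a fiber of $W_q\to\CP^1$ has class $qf$, $f$, $E$ or $[Z_q]$. On these classes, $u-\epsilon E$ takes the positive
values $q$, $1$, $\epsilon$ and $q-2\epsilon$. It is thus a convex combination of finitely many rational classes which are positive on all
fiber components. Each of these is relatively ample, and so becomes ample after adding a large multiple of the fiber class.
We conclude by the convexity of the K\"ahler cone. $\square$

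\begin{lemma}\label{lemmapi1}
The complement $W_q\setminus Z_q$ is simply connected.
\end{lemma}

\pf
The open set $U=W_q\setminus(Z_q\cup E)$ is an elliptic fibration over $\CP^1\setminus\{0\}$ with eleven nodal fibers and one fiber of
multiplicity $q$. The quotient of $\pi_1(U)$ by the image of the fundamental group of a general fiber is the orbifold fundamental group of the base.
This group is $\Z/q\Z$, generated by a small loop around $0$.

For a suitable system of paths, the twelve vanishing cycles of $S$ are alternately the two curves of a basis of the first homology of the fiber.
Both curves still occur when one nodal fiber is removed, and the paths can be chosen to avoid the multiple fiber.
The fundamental group of the fiber therefore maps trivially to $\pi_1(U)$, and $\pi_1(U)=\Z/q\Z$.

The group $\pi_1(W_q\setminus Z_q)$ is the quotient of $\pi_1(U)$ by a meridian of $E$. Since $E$ has multiplicity two in its fiber,
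this meridian is twice a generator. It generates $\Z/q\Z$ because $q$ is odd. $\square$

\subsection{Proof of Theorem \ref{theomain} and Corollary \ref{corblow}}\label{subsecproof}

We first compare the smooth Klein bottles $K(Z_q)\subset X$.

\begin{prop}\label{proptop}
For all odd $p,q\geq1$, the surfaces $K(Z_p)$ and $K(Z_q)$ are topologically equivalent.
\end{prop}

\pf
For $i\in\Z$, the class $E+if$ has square $-1$. The reflection $r_i$ in this class is an isometry of $H_2(X;\Z)$. It fixes $f$ and maps
$E$ to $-E-2if$. Hence
$$r_0r_i(pf-2E)=(p+4i)f-2E,\qquad -r_i(pf-2E)=-(p+4i)f-2E.$$
Since $p$ and $q$ are odd, $q\equiv\pm p \pmod 4$, so one of these isometries maps $[Z_p]$ to $[Z_q]$.
By Lemma \ref{lemmapi1} and Theorem \ref{theotop}, there is an orientation preserving homeomorphism of $X$ which maps $Z_p$ to $Z_q$
and is an isomorphism of oriented disc bundles between tubular neighborhoods.
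Under the identifications of these neighborhoods with $D$, it becomes an automorphism of $D$ which preserves the orientations of the base and the fibers.
Such an automorphism is isotopic to the identity. After an isotopy, the homeomorphism thus maps $K(Z_p)$ to $K(Z_q)$. $\square$

\begin{prop}\label{propsmooth}
For all odd $q>p\geq1$, the surfaces $K(Z_p)$ and $K(Z_q)$ are not smoothly equivalent.
\end{prop}

\pf
Let $C\subset X\setminus K(Z_q)$ be a smooth closed connected oriented surface with $C^2\geq0$ and $f\cdot C>0$.
The class $f$ has square zero and is represented by the complex curve $T_q$ of $W_q$. Hence $C$ pairs positively with the K\"ahler classes of $W_q$.
Since $\max(0,Z_q\cdot C)\geq\frac12Z_q\cdot C$, Proposition \ref{propgenus} and (\ref{eqZ}) give
\begin{equation}\label{eqbound}
2g(C)-2-C^2\geq\frac{q-2}{2}\,f\cdot C.
\end{equation}

We now exhibit two surfaces in the complement of $K(Z_p)$. The first one is the torus $T_p$, of class $f$.
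For the second one, contract $Z_p$ in $W_p$. By Artin's criterion \cite{Artin}, the result is a normal projective surface.
A general hyperplane section is smooth and connected and avoids the singular point. It lifts to a complex curve $C_p\subset W_p\setminus Z_p$ with $C_p^2>0$.
This inequality implies that $f\cdot C_p>0$. As $Z_p\cdot C_p=0$, the adjunction formula and (\ref{eqZ}) give
\begin{equation}\label{eqsharp}
2g(C_p)-2-C_p^2=-c_1\cdot C_p=\frac{p-2}{2}\,f\cdot C_p.
\end{equation}
We place $K(Z_p)$ so close to $Z_p$ that it avoids $T_p$ and $C_p$.

Suppose that a diffeomorphism $\phi$ of $X$ maps $K(Z_p)$ to $K(Z_q)$. It preserves the orientation, since the signature of $X$ is not zero.
The torus $\phi(T_p)$ has square zero and avoids $K(Z_q)$. If $f\cdot\phi(T_p)$ were not zero, we could orient this torus so as to make it positive.
The left hand side of (\ref{eqbound}) would then vanish, while the right hand side would be positive because $q\geq3$.
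Hence $f\cdot\phi_*f=0$. Both classes have square zero and are primitive, so $\phi_*f=\pm f$.

With a suitable orientation, the surface $\phi(C_p)$ therefore satisfies $f\cdot\phi(C_p)=f\cdot C_p>0$.
It avoids $K(Z_q)$ and has the same genus and the same square as $C_p$.
Comparing (\ref{eqbound}) with (\ref{eqsharp}), we get $p\geq q$, a contradiction. $\square$\\

\noindent{\bf Proof of Theorem \ref{theomain}:}

Let $q$ be an odd integer with $\delta<q<2\delta$. Set
$$\epsilon_q=\frac{q-\delta}{2},\qquad b_q=\frac{\delta-\epsilon_q}{2},\qquad A_q=q-2\epsilon_q=\delta.$$
Then $0<\epsilon_q<\delta/2<q/2$. The inequalities $0<\epsilon_q<\delta/2$ also give $A_q/4<b_q<A_q/2$.

There are finitely many admissible $q$. So if $k$ is large enough, Lemma \ref{lemmaKahler} shows that for each of them the class
$$u+(k-qb_q)f-\epsilon_qE$$
contains a K\"ahler form of $W_q$, for which $Z_q$ has area $A_q$. By Proposition \ref{propLag}, there is a symplectic form $\omega_q$ on $X$
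with first Chern class $c_1$ for which $K(Z_q)$ is Lagrangian. Its class is
$$[\omega_q]=u+(k-qb_q)f-\epsilon_qE+b_q(qf-2E)=u+kf-\delta E,$$
which does not depend on $q$.

Let $\omega$ be one of the forms $\omega_q$. By Theorem \ref{theounique}, there are diffeomorphisms $\psi_q$ of $X$ which act trivially on homology
and satisfy $\psi_q^*\omega=\omega_q$. The Klein bottles $K_q=\psi_q(K(Z_q))$ are Lagrangian for $\omega$.
By (\ref{eqmod2}), their class modulo two is $qf-2E=f$. The other two properties are Propositions \ref{proptop} and \ref{propsmooth}. $\square$\\

\noindent{\bf Proof of Corollary \ref{corblow}:}

The first property is clear. The complement of a Klein bottle is connected, so the smooth type of the pair $(X_n,K_q)$ does not depend on
the position of the balls. It is that of $(W_q',K(Z_q))$, where $W_q'$ is the blow-up of $W_q$ at $n-10$ general points.

The complement of $Z_q$ in $W_q'$ is still simply connected. The isometries used in Proposition \ref{proptop} extend by the identity on
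$E_{11},\dots,E_n$, so the proof of that proposition applies to $W_q'$.

For the third property, Proposition \ref{propgenus} applied to $W_q'$ gives (\ref{eqbound}) with the additional term $\sum_{i>10}E_i\cdot C$ on the right.
The reflection in each of these classes $E_i$ is induced by a diffeomorphism which is supported away from $K(Z_q)$ and fixes $f$.
Applying such diffeomorphisms to $C$, we can make the additional term non-negative. Hence (\ref{eqbound}) holds in $W_q'$.
The curves $T_p$ and $C_p$ avoid the new blown-up points, so (\ref{eqsharp}) holds in $W_p'$.
The last two paragraphs of the proof of Proposition \ref{propsmooth} then apply without change. $\square$

\begin{thebibliography}{99}

\bibitem{AE} N.~Adaloglou and J.~D. Evans. Lagrangian Klein bottles in $S^2\times S^2$. Preprint arXiv:2410.07782, 2024.

\bibitem{Artin} M.~Artin. Some numerical criteria for contractability of curves on algebraic surfaces. {\em Amer. J. Math.}, 84, 1962.

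\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven. {\em Compact complex surfaces}. Springer, second edition, 2004.

\bibitem{BLW} M.~S. Borman, T.-J. Li and W.~Wu. Spherical Lagrangians via ball packings and symplectic cutting. {\em Selecta Math.}, 20, 2014.

\bibitem{Boyer} S.~Boyer. Realization of simply-connected $4$-manifolds with a given boundary. {\em Comment. Math. Helv.}, 68, 1993.

\bibitem{DHN} X.~Dai, B.~Hao and S.~Ning. Geography of Klein bottle Luttinger surgery. Preprint arXiv:2611.23681, 2026.

\bibitem{DGI} G.~Dimitroglou Rizell, E.~Goodman and A.~Ivrii. Lagrangian isotopy of tori in $S^2\times S^2$ and $\CP^2$. {\em Geom. Funct. Anal.}, 26, 2016.

\bibitem{EP} Y.~Eliashberg and L.~Polterovich. The problem of Lagrangian knots in four-manifolds. In {\em Geometric topology (Athens, GA, 1993)}. Amer. Math. Soc., 1997.

\bibitem{Evans} J.~D. Evans. A Lagrangian Klein bottle you can't squeeze. {\em J. Fixed Point Theory Appl.}, 24, 2022.

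\bibitem{FKV} S.~Finashin, M.~Kreck and O.~Viro. Exotic knottings of surfaces in the $4$-sphere. {\em Bull. Amer. Math. Soc.}, 17, 1987.

\bibitem{FSblow} R.~Fintushel and R.~Stern. Rational blowdowns of smooth $4$-manifolds. {\em J. Differential Geom.}, 46, 1997.

\bibitem{FStori} R.~Fintushel and R.~Stern. Invariants for Lagrangian tori. {\em Geom. Topol.}, 8, 2004.

\bibitem{FQ} M.~Freedman and F.~Quinn. {\em Topology of $4$-manifolds}. Princeton University Press, 1990.

\bibitem{FM} R.~Friedman and J.~Morgan. {\em Smooth four-manifolds and complex surfaces}. Springer, 1994.

\bibitem{GWY} Y.~Gao, W.~Wu and T.~Yuan. Nearby Lagrangians in the cotangent bundle of the Klein bottle. Preprint arXiv:2611.01506, 2026.

\bibitem{Gompf} R.~Gompf. A new construction of symplectic manifolds. {\em Ann. of Math.}, 142, 1995.

\bibitem{Hind} R.~Hind. Lagrangian spheres in $S^2\times S^2$. {\em Geom. Funct. Anal.}, 14, 2004.

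\bibitem{KK} Y.~Karshon and L.~Kessler. Distinguishing symplectic blowups of the complex projective plane. {\em J. Symplectic Geom.}, 15, 2017.

\bibitem{LiLiu} T.-J. Li and A.~Liu. Symplectic structure on ruled surfaces and a generalized adjunction formula. {\em Math. Res. Lett.}, 2, 1995.

\bibitem{LiUsher} T.-J. Li and M.~Usher. Symplectic forms and surfaces of negative square. {\em J. Symplectic Geom.}, 4, 2006.

\bibitem{LiWu} T.-J. Li and W.~Wu. Lagrangian spheres, symplectic surfaces and the symplectic mapping class group. {\em Geom. Topol.}, 16, 2012.

\bibitem{MW} J.~McCarthy and J.~Wolfson. Symplectic normal connect sum. {\em Topology}, 33, 1994.

\bibitem{McD} D.~McDuff. From symplectic deformation to isotopy. In {\em Topics in symplectic $4$-manifolds (Irvine, CA, 1996)}. Int. Press, 1998.

\bibitem{Nem} S.~Nemirovski. Homology class of a Lagrangian Klein bottle. {\em Izv. Math.}, 73, 2009.

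\bibitem{Shev} V.~Shevchishin. Lagrangian embeddings of the Klein bottle and combinatorial properties of mapping class groups. {\em Izv. Math.}, 73, 2009.

\bibitem{Sun} N.~Sunukjian. Surfaces in $4$-manifolds: concordance, isotopy, and surgery. {\em Int. Math. Res. Not.}, 2015.

\bibitem{Vid} S.~Vidussi. Lagrangian surfaces in a fixed homology class: existence of knotted Lagrangian tori. {\em J. Differential Geom.}, 74, 2006.

\end{thebibliography}

\end{document}
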